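\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Roman{mainThm}}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\spf}{\operatorname{Spf}}
\newcommand{\spa}{\operatorname{Spa}}
\newcommand{\spd}{\operatorname{Spd}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
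\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\afp}{\mathbb{A}_f^p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}

\title[Canonical integral models of Hodge type]{On the existence of canonical integral models of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
We give a short proof of the theorem of Daniels, van Hoften, Kim and Zhang that Shimura varieties of Hodge type have canonical integral models, in the sense of Pappas and Rapoport, at every prime and every quasi-parahoric level. The shtuka is constructed directly at the given level, with no reduction to the stabilizer of a point in the building.
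\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $p$ be a prime. At parahoric level the natural $p$-adic integral models of a Shimura variety are usually singular, and the extension property that singles out the smooth models at hyperspecial level is not available. Pappas and Rapoport \cite{PR24} found a substitute. Roughly, they call a model \emph{canonical} if the $p$-adic shtuka on its generic fiber extends, and identifies each formal completion of the model with a formal completion of an integral local Shimura variety. They showed that canonical models are unique and conjectured that they exist.

For Shimura data of Hodge type, they proved the conjecture when the parahoric is the full stabilizer of a point in the building. Daniels, van Hoften, Kim and Zhang \cite{DvHKZ} removed this hypothesis. Their theorem is the basis of later work in abelian type, see \cite{DY,MW,ShW}. Other methods apply to tori \cite{Dan} and to levels contained in a hyperspecial subgroup \cite{IKY,Tak,MY}, but we know of no other proof that covers all parahoric levels in Hodge type. The purpose of this article is to give a simpler one.

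\subsection{Main Results}\label{Sec:Main}
Let $\gx$ be a Shimura datum of Hodge type. Let $E$ be the completion of its reflex field at a place above $p$, with ring of integers $\CO_E$ and residue field $k_E$. Put $G=\mathsf{G}_{\qp}$, and let $\mu$ be the conjugacy class of Hodge cocharacters. We fix a quasi-parahoric model $\CG$ of $G$ over $\zp$, with identity component $\CG^\circ$. For $K^p\subset\mathsf{G}(\afp)$ we write $K=\CG(\zp)K^p$, and $\Sh_K$ for the Shimura variety of level $K$ over $E$.

\begin{mainThm}[{\cite[Theorem 4.2.3]{DvHKZ}}]\label{Thm:Main}
The system $\{\Sh_K\}_{K^p}$ has a canonical integral model in the sense of Definition \ref{Def:Canonical}. In particular, \cite[Conjecture 4.2.2]{PR24} holds for all Shimura data of Hodge type and all parahoric levels.
\end{mainThm}

There is no condition on $p$ or $G$. As in \cite{DvHKZ}, the axiom on formal completions is proved at points with values in any algebraically closed field.

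\subsubsection{}
The proof in \cite{DvHKZ} has three stages. First, the arguments of \cite[Sections 4.6--4.8]{PR24} are adapted to a possibly disconnected stabilizer group scheme. They use integral tensors, group smoothenings, and a shtuka analogue of Tate's full faithfulness theorem. Second, the stacks of shtukas for this group and for its identity component are compared, by means of Newton strata, He's nonemptiness theorem and a decomposition of integral local Shimura varieties. Third, the resulting finite \'etale cover of v-sheaves is shown to come from a cover of schemes, using a descent theorem of Kim.

Our proof has no counterpart of the second and third stages. It replaces the first by a direct construction that uses none of the three tools listed there. We assume no case of the conjecture and no result of \cite{DvHKZ}. The substantial results that we do use are local, and are also inputs to the earlier proof. They are Dieudonn\'e theory over perfectoid rings, Ansch\"utz's theorem on torsors, and the basic geometry of formal completions of integral local Shimura varieties. We state them in Sections \ref{Sec:Shtukas} and \ref{Sec:Local}. We do not reprove the other theorems of \cite{DvHKZ}, on stacks of shtukas, local model diagrams and uniformization.

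\subsection{A sketch of the proof of Theorem \ref{Thm:Main}}
Let $\sS$ be the normalization of a Siegel moduli space in $\Sh_K$. The universal $p$-divisible group gives a vector bundle shtuka on $\sS$, and the task is to reduce its structure group to $\CG$. In other words, we must say which bases of the Dieudonn\'e modules are \emph{adapted} to $\CG$.

In characteristic zero the level structure decides this. At a point $x$ of characteristic $p$, we lift $x$ to characteristic zero and reduce an adapted basis. The main observation is that the resulting notion does not depend on the lift. The lifts form a \emph{connected} rigid space, because $\sS$ is normal. Once the rational $G$-structure is known, there are only \emph{finitely many} possible answers, because $\CG(\zpbr)$ has finite index in the stabilizer of a lattice. The earlier construction needs this index to be one, which is why it starts at stabilizer level.

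Adapted bases exist over a product of valuation rings that covers $\sS$. Whether two bases differ by an element of $\CG$ can be tested on points, so descent produces the $\CG$-shtuka. The same analysis maps each formal completion of $\sS$ to the corresponding completion of the integral local Shimura variety. This map is surjective for dimension reasons, and surjectivity over all residue fields implies injectivity.

\subsubsection{}
Several ideas are borrowed. The models themselves are those of \cite{Kis10,KP,PR24,DvHKZ}. The cover by a product of valuation rings, combined with Ansch\"utz's theorem, comes from \cite[Section 4.6]{PR24}, and the surjectivity argument comes from \cite[Section 4.7]{PR24}. That crystalline tensors are independent of the lift goes back to \cite{Kis10}, see also \cite[Section 1.3]{KMPS}, and Lemma \ref{Lem:SpecialPoints} is a version of \cite[Corollary 1.3.11]{Kis17}. What is new, as far as we know, is the use of finiteness and connectedness to fix the integral structure at an arbitrary level, and the pointwise descent based on it.

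\subsection{Outline of the paper}
Section \ref{Sec:Prelim} states the results that we quote and proves a few elementary lemmas. In Section \ref{Sec:Model} we define the integral model and construct its shtuka. In Section \ref{Sec:Completions} we identify the formal completions and finish the proof of Theorem \ref{Thm:Main}.

\section{Preliminaries}\label{Sec:Prelim}

We keep the notation of Section \ref{Sec:Main}. The letter $\ell$ always denotes an algebraically closed field over $k_E$, with the discrete topology. We put
\[
L=W(\ell)[1/p],\qquad \CO_\ell=\CO_E\otimes_{W(k_E)}W(\ell),
\]
and we let $F$ be a completed algebraic closure of $\CO_\ell[1/p]$. Its residue field is $\ell$.

\subsection{Some Bruhat--Tits theory}\label{Sec:BT}
The parahoric $\CG^\circ$ corresponds to a Frobenius-stable facet in the building of $G$ over $\qpbr$. Let $\Gamma\subset G(\qpbr)$ be the group of elements that preserve this facet and have torsion Kottwitz invariant. It normalizes $\CG^\circ_{\zpbr}$ and contains $\CG^\circ(\zpbr)$ with finite index. By the definition of a quasi-parahoric, $\CG(\zpbr)\subset\Gamma$.

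The barycenter of the facet is fixed by Frobenius, so $\Gamma$ is the stabilizer of a point of the extended building of $G$ over $\qp$. By \cite[Section 1.3.2]{KMPS} there are therefore a Hodge embedding $\mathsf{G}\hookrightarrow\GSp(\mathsf{V})$ and a lattice $\Lambda\subset\mathsf{V}_{\qp}$ such that $\Gamma$ is the stabilizer of $\Lambda\otimes\zpbr$ in $G(\qpbr)$. By Zarhin's trick we may take $\Lambda$ self-dual. The embedding extends to a homomorphism $\CG\to\GL(\Lambda)$ by \cite[Corollary 2.10.10]{KaP}; this need not be a closed immersion. We also fix finitely many tensors $s_a\in\Lambda[1/p]^\otimes$ whose stabilizer is $G$.

Let $\Fl_\CG$ be the Witt vector affine flag variety of $\CG$ over $\ell$. Its points in an algebraically closed field $k\supset\ell$ are $G(W(k)[1/p])/\CG(W(k))$.

\begin{Lem}\label{Lem:Finite}
The fiber of $\Fl_\CG\to\Fl_{\GL(\Lambda)}$ over $1$ consists of finitely many closed points.
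\end{Lem}
\begin{proof}
Suppose that $g\in G(W(k)[1/p])$ stabilizes $\Lambda\otimes W(k)$. The Iwahori--Weyl group does not change when $\fpbar$ is replaced by $k$. Hence the Bruhat decomposition gives $g=h_1wh_2$ with $h_1,h_2\in\CG^\circ(W(k))$ and $w\in G(\qpbr)$. Then $w$ stabilizes the lattice, so $w\in\Gamma$ and $g\in w\CG^\circ(W(k))$. Thus, for every $k$, the $k$-points of the fiber come from the finite set $\Gamma/\CG(\zpbr)$.
\end{proof}

\subsection{Recollections on shtukas}\label{Sec:Shtukas}
We use the language of \cite{Sch,SW}. A \emph{geometric point} of a v-sheaf is a map from $\spa(C,C^+)$, where $C$ is an algebraically closed perfectoid field of characteristic $p$ and $C^+$ is an open bounded valuation subring. For v-sheaves over $\spd\zp$, the \emph{characteristic} of the point is that of the untilt $C^\sharp$.

Let $X$ be a separated scheme of finite type over $\CO_E$ or $\CO_\ell$. We write $X^\diamond$ for the v-sheaf of its $p$-adic completion, and $X^{\diamondsuit/}$ for the result of gluing $X^\diamond$, along its generic fiber, to the diamond of $X[1/p]$. If $X$ is flat, then the generic fiber is dense in $X^\diamond$, see \cite[Lemma 2.17]{AGLR}. The same then holds for the open subsheaf $\spd\widehat{\CO}_{X,x}$ attached to a closed point $x$ of the special fiber.

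\subsubsection{}
Let $S=\spa(R,R^+)$ be affinoid perfectoid of characteristic $p$, with pseudouniformizer $\varpi$. Put $\CY_{[0,\infty)}(S)=\spa W(R^+)\setminus\{[\varpi]=0\}$. It is the union of the usual affinoid neighborhoods $\CY_{[0,r]}(S)$ of $\{p=0\}$. The ring of functions on $\CY_{[0,r]}(S)$ is a subring of $W(R)$, and its reduction modulo $p$ is $R$, see \cite[Section 5.1]{KL}.

A \emph{$\CG$-shtuka} over $S$ with leg at an untilt $S^\sharp$ is a $\CG$-torsor $\sP$ on $\CY_{[0,\infty)}(S)$ together with an isomorphism $\phi^*\sP\simeq\sP$ away from $S^\sharp$, meromorphic along $S^\sharp$. These form a v-stack. Over $\spd\CO_E$, those \emph{bounded by $\mu$}, that is, with relative position in the v-sheaf local model, form a closed substack. We refer to \cite[Section 2.4]{PR24} for these notions.

A $\CG$-shtuka $\sP$ has an associated vector bundle shtuka $\sP(\Lambda)$. A \emph{$\CG$-structure} on a vector bundle shtuka $\sV$ is a $\CG$-shtuka $\sP$ with an isomorphism $\sP(\Lambda)\simeq\sV$. The map $\CG\to\GL(\Lambda)$ is injective on points in $p$-torsion-free rings. Hence $\CG$-structures have no automorphisms, and they form a v-sheaf of sets.

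By a \emph{basis} of a module $M$ over a $\zp$-algebra $B$ we mean an isomorphism $\Lambda\otimes B\simeq M$. If $B$ is $p$-torsion-free and $P$ is a $\CG$-torsor over $B$, we regard $P(B)$ as a set of bases of $P(\Lambda)$. Two $\CG$-structures on $\sV$ that have a common section are equal.

\begin{Lem}\label{Lem:Pointwise}
Let $B\to B'$ be an injection of $p$-torsion-free $\zp$-algebras that remains injective modulo $p$, and let $P$ be a $\CG$-torsor over $B$. A basis of $P(\Lambda)$ that lies in $P(B')$ lies in $P(B)$. In particular,
\[
\CG(B)=\GL(\Lambda)(B)\cap\CG(B').
\]
\end{Lem}
\begin{proof}
After inverting $p$, the torsor $P$ is closed in the scheme of all bases. So the given basis lies in $P(B[1/p])$. Now use that $P$ is affine and that $B[1/p]\cap B'=B$.
\end{proof}

The lemma applies to $W(R)\to W(R')$ for any injection of perfect rings $R\to R'$. It therefore also applies to $\CO(\CY_{[0,r]}(S))\to\prod_iW(C_i)$, for any family of geometric points of $S=\spa(R,R^+)$ such that $R\to\prod_iC_i$ is injective. The family of all points of $S$ has this property.

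\subsubsection{}\label{Sub:Dieudonne}
Let $T$ be a perfectoid ring in the integral sense, so that perfect rings are allowed, and let $\xi$ generate the kernel of $W(T^\flat)\to T$. A $p$-divisible group over $T$ has a \emph{Dieudonn\'e module}. This is a finite projective $W(T^\flat)$-module $M$ with an isomorphism $\phi^*M[1/\xi]\simeq M[1/\xi]$, and its formation commutes with base change in $T$, see \cite[Theorem 17.5.2]{SW}. We normalize it as in \cite[Section 2.3]{PR24}. Taking $T=R^{\sharp+}$ and restricting to $\CY_{[0,\infty)}(S)$ gives the shtuka of the $p$-divisible group.

\subsubsection{}\label{Sub:BC}
An isocrystal $N$ over $\ell$ defines a vector bundle $\CE(N)$ on the Fargues--Fontaine curve of every $S$ over $\ell$. A \emph{section} of $\CE(N)$ over a v-sheaf $Z$ is a compatible family of global sections for all $S\to Z$. The locus where two sections agree is a closed subsheaf of $Z$, because Banach--Colmez spaces are separated \cite[Proposition II.2.16]{FS}.

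\begin{Lem}\label{Lem:Constant}
Let $U$ be a connected rigid space over a finite extension of $L$. Every section of $\CE(N)$ over $U^\diamondsuit$ comes from an element of $N^{\phi=1}$.
\end{Lem}
\begin{proof}
By Dieudonn\'e--Manin we may assume that $N$ is the unit isocrystal or that $N^{\phi=1}=0$. In the first case a section is a continuous function $|U|\to\qp$ by \cite[Proposition II.2.5]{FS}, so it is constant. In the second case, consider a classical point with residue field $L'$. The value of the section there is an element of $(N\otimes_LB_{\mathrm{crys}}^+)^{\phi=1}$ that is invariant under the absolute Galois group of $L'$, see \cite[Chapter 10]{FF}. The Galois invariants of $B_{\mathrm{crys}}^+$ are $L$, so this value is zero. Classical points are dense, so the section is zero.
\end{proof}

\subsection{Integral local Shimura varieties}\label{Sec:Local}
Let $b\in G(L)$ have $\sigma$-conjugacy class in $B(G,\mu^{-1})$. The \emph{integral local Shimura variety} $\CM_{\CG,b}$ is the v-sheaf over $\spd\CO_\ell$ that classifies $\CG$-shtukas $\sP$ bounded by $\mu$ together with a \emph{framing}, see \cite[Definition 25.1.1]{SW}. A framing is a section of $\sP$ over $\CY_{[r,\infty)}(S)$, for $r\gg0$, in which the Frobenius is given by $b$.

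Let $m$ be a point of $\CM_{\CG,b}$ with values in $\spa(C,\CO_C)$, where $C$ is algebraically closed with residue field $k$. The framing extends $\sP$ over $\CY_{[0,\infty]}$. By the theorem of Ansch\"utz \cite{Ans}, see \cite[Proposition 3.2.1]{PR22} for quasi-parahorics, the result comes from a unique $\CG$-torsor $P_m$ over $W(\CO_C)$, and $P_m$ is trivial. The framing trivializes $P_m$ over $W(k)[1/p]$. Thus the base change of $P_m$ to $W(k)$ defines a point $\spe(m)\in\Fl_\CG(k)$.

\begin{Thm}[Gleason, Gleason--Louren\c{c}o, Pappas--Rapoport]\label{Thm:Local}
\leavevmode
\begin{enumerate}[(1)]
\item This construction extends to a continuous map $\spe\colon|\CM_{\CG,b}|\to|\Fl_\CG|$, functorial in $\CG$. The maps $S\to\CM_{\CG,b}$ under which all points of $S$ specialize to $1$ form an open subsheaf $\hM_{\CG,b}$, called the formal completion at the base point.
\item Suppose that $\hM_{\CG^\circ,b}$ is nonempty. Then it is separated over $\spd\CO_\ell$. Its generic fiber is dense, and is a connected smooth rigid space of dimension $\dim\mathsf{X}$.
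\item Under the same hypothesis, $\hM_{\CG^\circ,b}\to\hM_{\CG,b}$ is an isomorphism.
\end{enumerate}
\end{Thm}
\begin{proof}[References]
For (1) and for separatedness see \cite{Gle21}, which rests on the formalism of \cite[Section 4]{Gle25}, and see \cite[Section 3.3]{PR22} for quasi-parahorics. The generic fiber of $\CM_{\CG^\circ,b}$ is a local Shimura variety, so it is \'etale over the flag variety of $\mu$, see \cite[Section 24.1]{SW}.

Density and connectedness come from \cite[Theorem 3]{Gle21}, which allows arbitrary $\ell$; compare \cite[Section 3.4]{PR24}. That theorem provides a v-sheaf which is a torsor under a completed positive loop group both over $\hM_{\CG^\circ,b}$ and over a formal completion of the local model. The local model is a flat normal scheme \cite{AGLR,GL}, so its formal completions have dense and connected generic fibers. Over an affinoid perfectoid base, the group is an increasing union of infinite-dimensional closed polydiscs. Its torsors are therefore open with connected fibers, and both properties pass to $\hM_{\CG^\circ,b}$.

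Part (3) is \cite[Proposition 4.2.1]{PR22}, and is not needed when $\CG$ is parahoric.\footnote{For $\ell\neq\fpbar$ one can also obtain (3) by base change, since $b$ is $\sigma$-conjugate to an element of $G(\qpbr)$. By \cite[Theorem 4.4.1]{PR22}, $\CM_{\CG^\circ,b}$ is a torsor under a finite group over an open and closed subsheaf of $\CM_{\CG,b}$. This group permutes the lifts of the base point simply transitively, and hence also their formal completions.}
\end{proof}

\begin{Lem}\label{Lem:Clopen}
The v-sheaf $\hM_{\CG,b}$ is open and closed in the preimage of $\hM_{\GL(\Lambda),b}$ under $\CM_{\CG,b}\to\CM_{\GL(\Lambda),b}$.
\end{Lem}
\begin{proof}
On this preimage the continuous map $\spe$ takes values in the finite discrete set of Lemma \ref{Lem:Finite}.
\end{proof}

For $\GL(\Lambda)$, the comparison with Rapoport--Zink spaces in \cite[Theorem 25.1.2]{SW} and its proof gives the following.

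\begin{Thm}[Scholze--Weinstein]\label{Thm:RZ}
Let $Y$ be a $p$-divisible group over $\ell$, of the height and dimension prescribed by $\Lambda$ and $\mu$. Let $M$ be its Dieudonn\'e module, $R_Y$ its universal deformation ring over $\CO_\ell$, and $\sV$ the shtuka of the universal deformation on $\spd R_Y$. There is a natural Frobenius-equivariant isomorphism
\[
\iota\colon M[1/p]\otimes_L\CO_{\CY_{[r,\infty)}}\simeq\sV|_{\CY_{[r,\infty)}}\qquad(r\gg0).
\]
For any basis of $M$, with Frobenius matrix $b$, it induces an isomorphism $\spd R_Y\simeq\hM_{\GL(\Lambda),b}$. If $m$ is the point given by a deformation over $\CO_{C^\sharp}$, then $P_m(\Lambda)$ is the Dieudonn\'e module of this deformation, and $\iota$ induces the natural identification $M\otimes W(k)=P_m(\Lambda)\otimes W(k)$.
\end{Thm}

\subsection{Valuation rings}
We call a valuation ring $V$ \emph{geometric} if it is $p$-torsion-free and $p$-adically complete, and its fraction field is algebraically closed. An \emph{extension} of valuation rings is an injective local homomorphism. To \emph{enlarge} $V$ is to replace it by a geometric extension.

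\begin{Lem}\label{Lem:Lift}
Let $B$ be a $p$-torsion-free ring and $B\to V_0$ a map to a valuation ring of characteristic $p$. There is a map $B\to V$ to a geometric valuation ring such that some quotient of $V$ is, as a $B$-algebra, an extension of $V_0$. This property persists when $V$ is enlarged.
\end{Lem}
\begin{proof}
Let $\mathfrak p$ be the kernel of $B\to V_0$, and let $\mathfrak q\subset\mathfrak p$ be a minimal prime, so that $p\notin\mathfrak q$. Choose a valuation ring $V_1$ dominating $(B/\mathfrak q)_{\mathfrak p}$. After extending $V_1$, we may assume that its fraction field is algebraically closed, and that its residue field $k_1$ contains $V_0$ as a $B$-algebra. Choose a valuation ring $V_0'$ of $k_1$ extending $V_0$. Its preimage in $V_1$ is a valuation ring containing the image of $B$, and we let $V$ be the $p$-adic completion of this preimage. Then $V_0'$ is a quotient of $V$. The last assertion holds because an extension of valuation rings is surjective on spectra.
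\end{proof}

\begin{Lem}\label{Lem:Approx}
Let $A$ be a flat $\CO_\ell$-algebra of finite type and $x\colon A\to\ell$ a map of $\CO_\ell$-algebras. Let $I$ be the set of $\CO_\ell$-algebra maps $A\to\CO_F$ lifting $x$. Consider the $A$-algebra $D_x=\prod_I\CO_F$ and the kernel $J$ of $D_x\to\prod_I\ell$.

Let $s\colon A\to V$ be a map to a geometric valuation ring that sends $\ker x$ into the maximal ideal. After enlarging $V$, the map $s$ factors through a map $D_x\to V$ that sends $J$ into the maximal ideal.
\end{Lem}
\begin{proof}
Let $X$ be the adic generic fiber of the $p$-adic completion of $A$, and let $f_1,\dots,f_n$ generate $\ker x$. The subset $Q\subset X$ where all $|f_j|<1$ is constructible, and it contains the valuation defined by $s$. The subset $Z\subset\spa(D_x[1/p],D_x)$ where $|f|<1$ for all $f\in J$ is closed. Its image under the spectral map to $X$ is therefore closed in the constructible topology.

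This image contains every classical point of $Q$, because such a point comes from an element of $I$. By a theorem of Huber \cite[Section 4]{Hub}, classical points are dense in $X$ for the constructible topology. So the image contains $Q$. Choose $z\in Z$ above the valuation defined by $s$, and replace $V$ by a common geometric extension, over $A$, of $V$ and the valuation ring of $z$.
\end{proof}

\section{The integral model and its shtuka}\label{Sec:Model}

\subsection{Canonical integral models}

\subsubsection{}\label{Sub:Generic}
Let $\Sh_{K^p}\to\Sh_K$ be the $\CG(\zp)$-torsor given by infinite level at $p$. Modifying the trivial $\CG$-torsor on $\Sh_{K^p}$ by the Hodge--Tate period map, and descending, gives a $\CG$-shtuka $\sP_{K,E}$ on $\Sh_K^\diamondsuit$ bounded by $\mu$, see \cite[Sections 2.5, 2.6 and 4.1]{PR24}. This construction does not require $\CG$ to be connected, and it has the following properties.
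\begin{enumerate}[(a)]
\item It is functorial in $(\mathsf G,\mathsf X,\CG)$.
\item At a geometric point $\spa(C,C^+)$, the Frobenius-invariant sections of $\sP_{K,E}$ over $W(C)$ form the fiber of $\Sh_{K^p}\to\Sh_K$.
\item On the good reduction locus of a Siegel variety, $\sP_{K,E}(\Lambda)$ is the shtuka of the universal $p$-divisible group.\footnote{With the dual convention for Dieudonn\'e modules, replace the representation $\Lambda$ by its dual throughout.}
\end{enumerate}

For an $\CO_E$-scheme $\sS$ and $x\in\sS(\ell)$, we write $R_x$ for the completed local ring of $\sS\otimes_{\CO_E}\CO_\ell$ at $x$. The following are the axioms of \cite[Conjecture 4.2.2]{PR24}, in the form given in \cite[Definition 4.1.2]{DvHKZ}.

\begin{Def}\label{Def:Canonical}
A \emph{canonical integral model} is a system of normal, flat, separated $\CO_E$-schemes $\sS_K$ of finite type with generic fibers $\Sh_K$, for $K^p$ sufficiently small, subject to the following conditions.
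\begin{enumerate}[(i)]
\item If $R$ is a discrete valuation ring of mixed characteristic over $\CO_E$, then $\varprojlim_{K^p}\sS_K(R)\to\varprojlim_{K^p}\Sh_K(R[1/p])$ is bijective.
\item The transition maps and the prime-to-$p$ Hecke maps between the $\Sh_K$ extend to finite \'etale maps between the $\sS_K$.
\item There is a $\CG$-shtuka $\sP_K$ on $\sS_K^{\diamondsuit/}$, bounded by $\mu$, that extends $\sP_{K,E}$.
\item Let $x\in\sS_K(\ell)$ for any $\ell$, and let $b_x\in G(L)$ be the Frobenius of $x^*\sP_K$ in some trivialization. There is an isomorphism $\hM_{\CG,b_x}\simeq\spd R_x$ that pulls $\sP_K$ back to the universal shtuka.
\end{enumerate}
\end{Def}

\subsubsection{}\label{Sub:Construction}
We call $K^p$ \emph{sufficiently small} if it lies in a neat compact open subgroup $H^p\subset\GSp(\mathsf V)(\afp)$. Let $\sA=\sA_{H^p}$ be the Siegel moduli scheme over $\CO_E$ of level $\GSp(\Lambda)(\zp)H^p$. The map $\Sh_K\to\sA_E$ is finite, and we define
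\[
\sS=\sS_K:=\text{the normalization of $\sA$ in $\Sh_K$}.
\]
This scheme is normal, flat over $\CO_E$ and finite over $\sA$, with generic fiber $\Sh_K$. It does not depend on $H^p$, since the transition maps between the $\sA_{H^p}$ are finite.

\begin{Lem}\label{Lem:Easy}
The system $\{\sS_K\}_{K^p}$ satisfies \textup{(i)} and \textup{(ii)}.
\end{Lem}
\begin{proof}
A point of $\varprojlim\Sh_K(R[1/p])$ gives an abelian variety with trivial Galois action on its prime-to-$p$ Tate module. By the N\'eron--Ogg--Shafarevich criterion, its image in each $\sA_{H^p}$ extends to an $R$-point. This lifts uniquely to $\sS_K$ by finiteness, which proves (i).

The isomorphisms given by conjugating $K^p$ extend by functoriality of normalization. For an inclusion $K_1^p\subset K^p$, choose an open subgroup $H_1^p\subset H^p$ with $H_1^p\cap K^p=K_1^p$. Then $\Sh_{K_1}\to\Sh_K\times_{\sA}\sA_{H_1^p}$ is a map of finite \'etale covers of $\Sh_K$. On fibers it is the injection $K^p/K_1^p\to H^p/H_1^p$, so it is an open and closed immersion. Hence $\sS_{K_1}$ is a union of connected components of the normal scheme $\sS_K\times_\sA\sA_{H_1^p}$. This proves (ii).
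\end{proof}

From now on $K^p$ is fixed. Let $K_p^+$ be the stabilizer of $\Lambda$ in $G(\qp)$. By \cite[Lemma 2.1.2]{Kis10} we can shrink $H^p$ so that $\Sh_{K_p^+K^p}\to\sA_E$ is a closed immersion, and we do so. Let $\sV$ be the shtuka on $\sS^\diamond$ of the $p$-divisible group pulled back from $\sA$. By (a) and (c) of Section \ref{Sub:Generic}, $\sP_{K,E}$ is a $\CG$-structure on $\sV$ over the generic fiber of $\sS^\diamond$.

\begin{Lem}\label{Lem:GenericPoints}
A geometric point $z$ of $\sS^\diamond$ of characteristic zero is determined by its image in $\sA^\diamond$ together with the $\CG$-structure $z^*\sP_{K,E}$ on $z^*\sV$.
\end{Lem}
\begin{proof}
By the choice of $H^p$, the variety $\Sh_{K^p}$ injects, on geometric points, into the Siegel variety of level $H^p$ and infinite level at $p$. By (a) and (b) of Section \ref{Sub:Generic}, the given data determine the image of the fiber of $\Sh_{K^p}$ over $z$.
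\end{proof}

\subsection{Adapted bases in characteristic zero}
For a perfectoid ring $T$ and $s\in\sS(T)$, let $M_s$ be the Dieudonn\'e module of the $p$-divisible group at $s$.

Let $D=\prod_iV_i$ be a product of geometric valuation rings, possibly with a single factor, with the $p$-adic topology. It is a perfectoid ring with $W(D^\flat)=\prod_iW(V_i^\flat)$. Let $S_D=\spa(R,D^\flat)$ be the tilt of $\spa(D[1/p],D)$. A point $s\in\sS(D)$ gives a map from $S_D$ to the generic fiber of $\sS^\diamond$. If $s_i\in\sS(V_i)$ are its components, then $M_s=\prod_iM_{s_i}$, because $M_s$ is finite projective.

\begin{Def}
A basis of $M_s$ is \emph{adapted} if its restriction to $\CY_{[0,\infty)}(S_D)$ is a section of $\sP_{K,E}$.
\end{Def}

This property is preserved by base change along any map $D\to D'$ of such rings.

\begin{Lem}\label{Lem:Adapted}
Let $s\in\sS(D)$.
\begin{enumerate}[(1)]
\item A product of adapted bases of the $M_{s_i}$ is an adapted basis of $M_s$.
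\item Two adapted bases of $M_s$ differ by an element of $\CG(W(D^\flat))$.
\item The matrix of Frobenius in an adapted basis lies in $\CG(W(D^\flat)[1/\xi])$.
\end{enumerate}
\end{Lem}
\begin{proof}
Each part is a case of Lemma \ref{Lem:Pointwise}. For (1), note that $R$ injects into the product of the fraction fields $C_i$ of the $V_i^\flat$, and use $\CO(\CY_{[0,r]}(S_D))\to\prod_iW(C_i)$ for all $r$. For (2), use $W(D^\flat)\to W(R)$. For (3), the matrix lies in $\CG(W(R))$, because the leg does not meet $\{p=0\}$. Now use $W(D^\flat)[1/\xi]\to W(R)$, which is injective and is an isomorphism modulo $p$.
\end{proof}

\subsection{Adapted bases in characteristic \texorpdfstring{$p$}{p}}\label{Sec:CharP}
Let $x\in\sS(\ell)$, with $p$-divisible group $Y$. The ring $R_x$ is normal, because $\CO_E\to\CO_\ell$ is a regular map and $\CO_\ell$ is excellent. By \cite[Lemma 7.3.5]{dJ}, the rigid generic fiber $U_x$ of $\spf R_x$ is therefore \emph{connected}. It is a nonempty open subspace of the analytification of $\Sh_K$ over $\CO_\ell[1/p]$, so it is smooth of dimension $\dim\mathsf X$.

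By Serre--Tate theory, the completed local ring of $\sA\otimes\CO_\ell$ at the image of $x$ is a quotient of $R_Y$. In particular we have a finite map $R_Y\to R_x$. Along it we pull back the isomorphism $\iota$ of Theorem \ref{Thm:RZ}.

\begin{Prop}\label{Prop:Tube}
There is a basis $\tau_x$ of $M_x$, with Frobenius matrix $b_x\in G(L)$, such that:
\begin{enumerate}[(1)]
\item The v-sheaf $\hM_{\CG^\circ,b_x}$ is nonempty.
\item Over $U_x^\diamondsuit$, the composition $\iota\circ\tau_x$ is a framing of $\sP_{K,E}$, and it defines a map $\theta_x\colon U_x^\diamondsuit\to\hM_{\CG,b_x}$.
\item For every lift $s\in\sS(\CO_F)$ of $x$, the basis $\tau_x$ lifts to an adapted basis of $M_s$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $N=M_x[1/p]$. Through $\sP_{K,E}$ and $\iota$, the tensors $s_a$ give sections $t_a$ of $\CE(N^\otimes)$ over $U_x^\diamondsuit$. By Lemma \ref{Lem:Constant} they are Frobenius-invariant elements of $N^\otimes$. Consider the $L$-scheme of isomorphisms $\Lambda\otimes L\simeq N$ that take each $s_a$ to $t_a$. It is nonempty, since a section of $\sP_{K,E}$ at a field-valued point of some $\CY_{[r,\infty)}(S)$ gives a point of it. So it is a $G$-torsor, and by Steinberg's theorem it has an $L$-point $\beta$. The matrix $b$ of Frobenius with respect to $\beta$ lies in $G(L)$, and $\iota\circ\beta$ is a framing of $\sP_{K,E}$.

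Choose a point of $U_x(F)$ and lift it to the Shimura variety of level $\CG^\circ(\zp)K^p$. This gives a framed $\CG^\circ$-shtuka $m_0$ of characteristic zero. In particular the class of $b$ lies in $B(G,\mu^{-1})$, see \cite[Proposition 24.1.2]{SW}. The point $\spe(m_0)$ lies in $G(L)/\CG^\circ(W(\ell))$, so after changing $\beta$ by an element of $G(L)$ we may assume that $\spe(m_0)=1$. By Theorem \ref{Thm:RZ}, the image of $\spe(m_0)$ in $\Fl_{\GL(\Lambda)}$ is the lattice $\beta^{-1}(M_x)$. Hence $\beta$ is now a basis of $M_x$. We call it $\tau_x$, and (1) holds.

The framing defines a map $\theta_x\colon U_x^\diamondsuit\to\CM_{\CG,b_x}$. It lands in the preimage of $\hM_{\GL(\Lambda),b_x}$ by Theorem \ref{Thm:RZ}, and it sends the chosen point into $\hM_{\CG,b_x}$. Since $U_x$ is connected, Lemma \ref{Lem:Clopen} gives (2).

For (3), put $m=\theta_x(s)$. The trivial $\CG$-torsor $P_m$ over $W(\CO_F^\flat)$ extends $s^*\sP_{K,E}$, and $P_m(\Lambda)=M_s$ by Theorem \ref{Thm:RZ}. The equality $\spe(m)=1$ says that $\tau_x\in P_m(W(\ell))$. As $W(\CO_F^\flat)\to W(\ell)$ has a section, $\tau_x$ lifts to a section of $P_m$. Such a section is an adapted basis.
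\end{proof}

We choose such a $\tau_x$ for each $x$, and call the elements of $\tau_x\cdot\CG(W(\ell))$ the \emph{adapted} bases of $M_x$. The next proposition shows in particular that this notion does not depend on the choice.

\begin{Prop}\label{Prop:Reduction}
Let $D$ be a product of geometric valuation rings, let $s\in\sS(D)$, and let $\tau$ be an adapted basis of $M_s$. The base change of $\tau$ along any map $D\to\ell$ is adapted. Moreover, adapted bases over $\ell$ remain adapted over every algebraically closed extension of $\ell$.
\end{Prop}
\begin{proof}
Let $x\in\sS(\ell)$ and $\bar\tau$ be the images of $s$ and $\tau$. By Lemma \ref{Lem:Lift} there is a map $D\to V$ to a geometric valuation ring whose residue field $\kappa$ contains $\ell$ as a $D$-algebra. Let $s'\in\sS(V)$ be the image of $s$. The embedding $\ell\to\kappa$ lifts to $V^\flat$: lift a transcendence basis, and use that $V^\flat$ is integrally closed in its algebraically closed fraction field. This makes $V$ an $\CO_\ell$-algebra. Then $s'$ is given by a map $A\to V$ as in Lemma \ref{Lem:Approx}, where $\spec A$ is an affine neighborhood of $x$ in $\sS\otimes\CO_\ell$.

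By Proposition \ref{Prop:Tube}(3) and Lemma \ref{Lem:Adapted}(1), there is an adapted basis over $D_x$ whose reduction modulo $J$ is the base change of $\tau_x$ along the diagonal $\ell\to\prod_I\ell$. After enlarging $V$, we can push it forward along the map $D_x\to V$ of Lemma \ref{Lem:Approx}. We obtain an adapted basis of $M_{s'}$ that reduces to $\tau_x$ over $\kappa$.

On the other hand, $\tau$ gives an adapted basis of $M_{s'}$ that reduces to $\bar\tau$. By Lemma \ref{Lem:Adapted}(2), the two bases differ by an element of $\CG(W(V^\flat))$. Therefore
\[
\tau_x^{-1}\bar\tau\in\GL(\Lambda)(W(\ell))\cap\CG(W(\kappa))=\CG(W(\ell)),
\]
by Lemma \ref{Lem:Pointwise}. This is the first assertion. For the second, lift $\tau_x$ to an adapted basis over $\CO_F$, and apply the first assertion to $\CO_F\to\ell\to\ell'$, where $\ell'$ is the extension.
\end{proof}

\subsection{Extension of the shtuka}

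\begin{Thm}\label{Thm:Shtuka}
There is a $\CG$-structure $\sP_K$ on $\sV$ over $\sS^\diamond$ that is bounded by $\mu$ and equals $\sP_{K,E}$ on the generic fiber. It has the following properties.
\begin{enumerate}[(1)]
\item Let $z\colon\spa(C,C^+)\to\sS^\diamond$ be a geometric point of characteristic $p$, and let $y\in\sS(C)$ be the underlying point of the scheme. The sections of $z^*\sP_K$ over $W(C)$ are the adapted bases of $M_y$.
\item For $x\in\sS(\ell)$, the basis $\tau_x$ trivializes $x^*\sP_K$, with Frobenius $b_x$.
\end{enumerate}
\end{Thm}
\begin{proof}
\textbf{Step 1: A cover.} Each point $i\in|\sS^\diamond|$ lies in the image of $\spd V_i\to\sS^\diamond$ for some geometric valuation ring $V_i$ and some $s_i\in\sS(V_i)$, and this remains true if $V_i$ is enlarged. In characteristic zero this is clear, and in characteristic $p$ it follows from Lemma \ref{Lem:Lift}.

After enlarging $V_i$, the module $M_{s_i}$ has an adapted basis $\tau_i$. Indeed, let $x$ be the reduction of $s_i$ to the residue field of $V_i$. As in the proof of Proposition \ref{Prop:Reduction}, we may assume that $s_i$ factors through $D_x$, over which an adapted basis exists.

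Put $D=\prod_iV_i$. Each $s_i$ factors through a member of a fixed finite affine cover of $\sS$, so the $s_i$ combine to a point $s\in\sS(D)$. The map $\spd D\to\sS^\diamond$ is quasicompact, because $s$ is an affine morphism, and it is surjective on topological spaces. It is thus a v-cover by \cite[Lemma 12.11]{Sch}.

By Lemma \ref{Lem:Adapted}, the basis $\tau=(\tau_i)$ of $M_s$ is adapted, and its Frobenius matrix lies in $\CG(W(D^\flat)[1/\xi])$. The trivial $\CG$-torsor with this Frobenius is a $\CG$-structure on $\sV$ over $\spd D$, with section $\tau$. On the generic fiber it equals $\sP_{K,E}$.

\smallskip\noindent
\textbf{Step 2: Descent.} Let $\spa(R,R^+)$ be affinoid perfectoid with an untilt, and let $u_1,u_2\colon D\to R^{\sharp+}$ induce the same point of $\sS$. The two pullbacks of $\tau$ differ by some $h\in\GL(\Lambda)(W(R^+))$. Since $\CG$-structures form a v-sheaf, it suffices to show that $h\in\CG(W(R^+))$. By Lemma \ref{Lem:Pointwise}, it is enough to check that $h\in\CG(W(C))$ at each geometric point $\spa(C,C^+)$.

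If $C^\sharp$ has characteristic zero, this holds because both bases are sections of $\sP_{K,E}$. If $C^\sharp=C$, it holds because both bases are adapted, by Proposition \ref{Prop:Reduction} applied to the two maps $D\to C$.

We obtain a $\CG$-structure $\sP_K$ over $\sS^\diamond$ that extends $\sP_{K,E}$. It is bounded by $\mu$, because this is a closed condition and the generic fiber is dense.

\smallskip\noindent
\textbf{Step 3: The fibers.} In (1), the point $z$ lifts to $\spd D$ over some extension $C'$ of $C$. By Proposition \ref{Prop:Reduction}, both $\tau$ and $\tau_y$ are adapted over $C'$, so $\tau_y$ is a section of $\sP_K$ over $W(C')$. By Lemma \ref{Lem:Pointwise} it is a section over $W(C)$, which proves (1).

In (2), let $S$ be affinoid perfectoid over $\ell$. By (1) and Proposition \ref{Prop:Reduction}, $\tau_x$ is a section of $x^*\sP_K$ over $W(C)$ at every geometric point of $S$. By Lemma \ref{Lem:Pointwise} it is a section over $\CY_{[0,\infty)}(S)$.
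\end{proof}

\section{Formal completions}\label{Sec:Completions}

\subsection{Surjectivity}
Let $x\in\sS(\ell)$, and keep the notation of Section \ref{Sec:CharP}. Through $\sP_K$ and $\iota$, the tensors $s_a$ give sections of $\CE(M_x[1/p]^\otimes)$ over $\spd R_x$. They agree with the constant sections $\tau_x(s_a)$ on the dense subsheaf $U_x^\diamondsuit$, and hence everywhere by Section \ref{Sub:BC}. So $\iota\circ\tau_x$ is a framing of $\sP_K$ over all of $\spd R_x$. By density and Lemma \ref{Lem:Clopen}, it defines a map
\[
\theta_x\colon\spd R_x\to\hM_{\CG,b_x}
\]
extending that of Proposition \ref{Prop:Tube}. The universal shtuka pulls back to $\sP_K$ under $\theta_x$. The composition of $\theta_x$ with $\hM_{\CG,b_x}\to\hM_{\GL(\Lambda),b_x}\simeq\spd R_Y$ is induced by the finite map $R_Y\to R_x$.

\begin{Prop}\label{Prop:Surjective}
The map $\theta_x$ is a proper surjection of v-sheaves.
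\end{Prop}
\begin{proof}
By Proposition \ref{Prop:Tube}(1), parts (2) and (3) of Theorem \ref{Thm:Local} apply. The map $\spd R_x\to\spd R_Y$ is proper and $\hM_{\CG,b_x}$ is separated, so $\theta_x$ is proper.

Let $U'$ be the rigid generic fiber of $\hM_{\CG,b_x}$. The diamond functor is fully faithful on smooth rigid spaces \cite[Proposition 10.2.3]{SW}, so we have maps of rigid spaces
\[
U_x\to U'\to(\spf R_Y)^{\mathrm{rig}}.
\]
The composition is finite and the second map is separated, so the first map is finite. Its image is then a closed analytic subset of dimension $\dim\mathsf X$. Since $U'$ is smooth and connected of the same dimension, the image is all of $U'$.

The image of $|\theta_x|$ is thus closed and contains the dense generic fiber, so it is everything. We conclude by \cite[Lemma 12.11]{Sch}.
\end{proof}

\subsection{Injectivity}\label{Sec:Injective}
A point of $\hM_{\CG,b_x}$ determines a point of $\spd R_Y$, that is, a deformation of $Y$. It also determines a $\CG$-structure on the shtuka of this deformation, because framed shtukas have no automorphisms. Together with Serre--Tate theory, this gives the following, for every geometric point $z$ of $\spd R_x$:
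\begin{equation}\label{Eq:Determines}
\text{$\theta_x(z)$ determines the image of $z$ in $\sA^\diamond$ and the $\CG$-structure $z^*\sP_K$.}
\end{equation}

\begin{Lem}\label{Lem:SpecialPoints}
If $x_1,x_2\in\sS(\ell)$ have the same image in $\sA(\ell)$ and the same adapted bases, then $x_1=x_2$.
\end{Lem}
\begin{proof}
The two points have the same $p$-divisible group $Y$. The element $\tau_{x_1}^{-1}\tau_{x_2}\in\CG(W(\ell))$ identifies the targets of $\theta_{x_1}$ and $\theta_{x_2}$, compatibly with the universal shtukas and with the maps to $\spd R_Y$. By Proposition \ref{Prop:Surjective}, there are geometric points $z_j\colon\spa(C,C^+)\to U_{x_j}^\diamondsuit$ with $\theta_{x_1}(z_1)=\theta_{x_2}(z_2)$. By \eqref{Eq:Determines} and Lemma \ref{Lem:GenericPoints}, they define the same point of $\sS(C^{\sharp+})$. They also define the same map $\CO_\ell\to C^{\sharp+}$. Reducing modulo the maximal ideal gives $x_1=x_2$.
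\end{proof}

\begin{Prop}\label{Prop:Iso}
The map $\theta_x$ is an isomorphism.
\end{Prop}
\begin{proof}
Let $z_1,z_2\colon\spa(C,C^+)\to\spd R_x$ be geometric points with the same image under $\theta_x$. We claim that they define the same point of $\sS(C^\sharp)$. In characteristic zero this follows from \eqref{Eq:Determines} and Lemma \ref{Lem:GenericPoints}. In characteristic $p$, the two points of $\sS(C)$ have the same image in $\sA$ and the same adapted bases, by \eqref{Eq:Determines} and Theorem \ref{Thm:Shtuka}(1). So they are equal by Lemma \ref{Lem:SpecialPoints}, applied with the discrete field $C$ in place of $\ell$.

The points $z_1$ and $z_2$ also have the same image in $\spd\CO_\ell$. Since $\sS$ is separated and $\spd R_x$ is a subsheaf of $(\sS\otimes\CO_\ell)^\diamond$, we get $z_1=z_2$.

Thus the diagonal of $\theta_x$ is a closed immersion that is bijective on geometric points. It is an isomorphism by \cite[Lemma 12.5]{Sch}, so $\theta_x$ is a monomorphism. It is an epimorphism by Proposition \ref{Prop:Surjective}, and hence an isomorphism.
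\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Consider the schemes $\sS_K$ of Section \ref{Sub:Construction}. Axioms (i) and (ii) are Lemma \ref{Lem:Easy}. The shtuka of Theorem \ref{Thm:Shtuka} glues with $\sP_{K,E}$ to a shtuka on $\sS_K^{\diamondsuit/}$, which gives (iii). By Theorem \ref{Thm:Shtuka}(2), the element $b_x$ of Proposition \ref{Prop:Tube} is the Frobenius of $x^*\sP_K$ in a trivialization. The inverse of the isomorphism $\theta_x$ of Proposition \ref{Prop:Iso} then gives (iv).
\end{proof}

\end{document}
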